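\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{repthm}{Theorem}

\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\numberwithin{equation}{section}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\ol}{\overline}
\newcommand{\ip}[1]{\left\langle #1 \right\rangle}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\qforal}{\quad\text{for all}\quad}

\begin{document}

\title[The Constrained Nevanlinna-Pick Theorem]{An Elementary Proof of the\\ Constrained Nevanlinna-Pick Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Davidson, Paulsen, Raghupathi and
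Singh on interpolation by bounded analytic functions with $f'(0)=0$.
The interpolant is a quotient $g/q$ of rational functions.
The numerator solves a linear system, and the denominator maximizes
$\|g\|_2/\|q\|_2$ over a compact set of finite dimension.
The proof uses no duality, no factorization theorem and no earlier
interpolation theorem.
\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

Fix distinct points $z_1,\dots,z_n$ of the open unit disk $\bb D$,
complex numbers $w_1,\dots,w_n$, and a bound $A>0$.
By the theorem of Pick and Nevanlinna, the positivity of the single matrix
$\big[ (A^2-w_i\ol{w_j})/(1-z_i\ol{z_j}) \big]$ decides whether some
$f\in H^\infty$ with $\|f\|_\infty\le A$ takes the value $w_i$ at each $z_i$.

Davidson, Paulsen, Raghupathi and Singh \cite{DPRS} studied the same
question for the algebra
\[
 H^\infty_1 = \{ f\in H^\infty : f'(0)=0 \}.
\]
Like Abrahamse's theorem for multiply connected domains \cite{Ab}, their
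answer involves a family of kernels, namely
\[
 K^{\alpha,\beta}(z,w) = (\alpha+\beta z)\ol{(\alpha+\beta w)}
 + \frac{z^2\ol{w}^2}{1-z\ol{w}},
 \qquad |\alpha|^2+|\beta|^2=1 .
\]
Denote the associated Pick matrices by
\[
 P_{\alpha,\beta} =
 \Big[ (A^2-w_i\ol{w_j})\,K^{\alpha,\beta}(z_i,z_j) \Big]_{i,j=1}^n .
\]
Our purpose is to give a simpler proof of their main result
\cite[Theorem~1.1]{DPRS}.

\begin{thm}\label{thm1}
Some $f\in H^\infty_1$ satisfies $\|f\|_\infty\le A$ and $f(z_i)=w_i$ for
$1\le i\le n$ if and only if $P_{\alpha,\beta}$ is positive semidefinite
whenever $|\alpha|^2+|\beta|^2=1$.
\end{thm}

The earlier proofs known to us descend from Sarason's duality method
\cite{Sa}. In \cite{DPRS}, one computes the pre-annihilator in $L^1$ of the
ideal of functions vanishing at the nodes, and splits its elements by Riesz
factorization. The cyclicity of outer functions then locates the factors,
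and the Hahn--Banach Theorem supplies the interpolant.
Raghupathi \cite{Ra} extended this method to other subalgebras, and
Ball, Bolotnikov and ter Horst \cite{BBtH} extended it to matrix data.
Its most economical form is due to Davidson and Hamilton \cite{DH}; see also
\cite{DS}. They derive a distance formula from the predual factorization
property $\bb A_1(1)$. To reach Theorem~\ref{thm1} that way, one still needs
weak-$*$ duality, property $\bb A_1(1)$ for $H^\infty$, and a description of
the cyclic subspaces generated by outer functions.

We look instead for a quotient $f=g/q$. Once $q$ is chosen, the conditions
on $g$ are linear, and the quotient rule shows that $f'(0)=0$ places $g$ in
the space of one of the kernels $K^{\alpha,\beta}$. Positivity of that one
Pick matrix gives a solution with $\|g\|_2\le A\|q\|_2$.
We then choose $q$ to make the ratio of these norms as large as possible.
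A first variation shows that $|g/q|$ is constant on the circle, so the
estimate for the norms holds pointwise.
The tools are orthogonal projection, compactness of a closed polydisk,
uniqueness of Fourier coefficients and the maximum principle.

For the unconstrained problem, the formula for the extremal function as a
quotient built from a maximal vector is classical; see Sarason
\cite[Section~5]{Sa} and Adamjan, Arov and Kre\u{\i}n \cite{AAK}.
There the map $q\mapsto g$ is linear, and Sarason obtains the formula after
proving that an interpolant exists. Here the map is nonlinear, because the
kernel moves with $q$, and the formula is what proves existence.
Testing a uniform bound on weighted $L^2$ norms is also an established idea.
It appears in the work of Cole, Lewis and Wermer \cite{CLW},
Amar \cite{Am}, Trent and Wick \cite{TW}, and Poletsky and Shrestha
\cite{PSh}.

Sections~\ref{S:num} and \ref{S:npint} contain the whole proof.
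Section~\ref{S:sep} is optional: it shows that, for a reader who grants
convex separation and the existence of outer functions, the theorem follows
from Section~\ref{S:num} in one paragraph.
Section~\ref{S:final} relates our argument to a question from \cite{DPRS}.

\section{Numerators of Least Norm} \label{S:num}

We write $\|\cdot\|$ for the norm of the Hardy space $H^2$.
Integrals are taken over the unit circle $\bb T$ with respect to normalized
arc length.

For a unit vector $(\alpha,\beta)$ in $\bb C^2$, let
\[
 H^2_{\alpha,\beta} =
 \big\{ g\in H^2 : (g(0),g'(0)) \in \bb C\,(\alpha,\beta) \big\}.
\]
The functions $\alpha+\beta z, z^2, z^3,\dots$ form an orthonormal basis of
this space, so its reproducing kernel is $K^{\alpha,\beta}$.
Put $k_j=K^{\alpha,\beta}(\cdot,z_j)$.
Since $\ip{k_j,k_i}=K^{\alpha,\beta}(z_i,z_j)$, expanding the squared norms
shows that $P_{\alpha,\beta}\ge0$ if and only if
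\begin{equation}\label{E:pick}
 \Big\| \sum_j c_j\ol{w_j}k_j \Big\| \le A \Big\| \sum_j c_jk_j \Big\|
 \qforal c\in\bb C^n .
\end{equation}

Call $q\in H^2$ a \emph{denominator} if $q(0)\ne0$.
Call $g\in H^2$ a \emph{numerator for $q$} if
\[
 (g/q)'(0)=0 \qand g(z_i)=w_i\,q(z_i) \quad\text{for } 1\le i\le n .
\]
Two facts are immediate from the definition.
\begin{enumerate}
\item[(a)] The set of numerators for $q$ depends only on the numbers
$q(0)$, $q'(0)$, $q(z_1),\dots,q(z_n)$.
\item[(b)] If $g$ is a numerator for $q$, and $h\in H^\infty$ has
$h(0)\ne0$, then $hg$ is a numerator for $hq$.
\end{enumerate}

\begin{lemma}\label{L:num}
Each denominator $q$ has a unique numerator $Tq$ of least norm.
It is a rational function with no poles in $\ol{\bb D}$, and the map $T$ is
continuous in the $H^2$ norm.
Let $(\alpha,\beta)$ be the vector $(q(0),q'(0))$ divided by its length.
If $P_{\alpha,\beta}\ge0$, then
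\[ \|Tq\|\le A\|q\| . \]
\end{lemma}

\begin{proof}
By the quotient rule, a function $g\in H^2$ satisfies $(g/q)'(0)=0$ exactly
when $g\in H^2_{\alpha,\beta}$. In particular $q\in H^2_{\alpha,\beta}$.
This space contains $z^2\bb C[z]$ and the function $\alpha+\beta z$, with
$\alpha\ne0$. So its members take arbitrary values at the nodes, even if one
node is $0$. Hence the $k_j$ are linearly independent, and the system
\[
 \sum_j K^{\alpha,\beta}(z_i,z_j)\,c_j = w_i\,q(z_i), \qquad 1\le i\le n,
\]
has a unique solution $c$, which depends continuously on $q$.
The rational function $g=\sum_j c_jk_j$ is a numerator for $q$.
Any other numerator differs from $g$ by a member of $H^2_{\alpha,\beta}$
that vanishes at the nodes, and is therefore orthogonal to $g$.
Thus $g=Tq$. If $P_{\alpha,\beta}\ge0$, then \eqref{E:pick} gives
\[
 \|g\|^2 = \sum_j \ol{c_j}\,w_j\,q(z_j)
 = \Big\langle q, \sum_j c_j\ol{w_j}k_j \Big\rangle
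 \le A\,\|q\|\,\|g\| . \qedhere
\]
\end{proof}

\section{The Interpolation Theorem} \label{S:npint}

We now prove:

\renewcommand{\therepthm}{\ref{thm1}}
\begin{repthm}
Some $f\in H^\infty_1$ satisfies $\|f\|_\infty\le A$ and $f(z_i)=w_i$ for
$1\le i\le n$ if and only if $P_{\alpha,\beta}$ is positive semidefinite
whenever $|\alpha|^2+|\beta|^2=1$.
\end{repthm}

Necessity is the standard multiplier argument.
If $f$ is such a function, then multiplication by $f$ maps each
$H^2_{\alpha,\beta}$ into itself with norm at most $A$.
Its adjoint sends $k_j$ to $\ol{w_j}k_j$, which gives \eqref{E:pick}.

For sufficiency, we maximize the ratio
\[
 R(q) = \frac{\|Tq\|}{\|q\|}
\]
over all denominators. Let $d(z)=\prod_{j=1}^n(1-\ol{z_j}z)$.

\begin{lemma}\label{L:max}
The ratio $R$ attains its maximum at a function of the form
\begin{equation}\label{E:q}
 q(z) = \frac{(1-a_0z)(1-a_1z)\cdots(1-a_nz)}{d(z)},
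 \qquad |a_0|,\dots,|a_n|\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $V$ be the space of functions $p/d$, where $p$ is a polynomial of degree
at most $n+1$. It contains $1$, $z$ and each $(1-\ol{z_j}z)^{-1}$.
So the orthogonal projection of $H^2$ onto $V$ preserves $q(0)$, $q'(0)$ and
each $q(z_j)$. By (a) it preserves $Tq$, and hence it does not decrease $R$.

Suppose that a denominator $q\in V$ vanishes at some $a\in\bb D$.
Then $a\ne0$, and $q=\phi_aq_1$, where $\phi_a(z)=(z-a)/(1-\ol{a}z)$ and
$q_1\in V$ is a denominator with one zero fewer in $\bb D$.
By (b), $\phi_aTq_1$ is a numerator for $q$.
As $|\phi_a|=1$ on $\bb T$, we get $\|Tq\|\le\|Tq_1\|$ and $\|q\|=\|q_1\|$.

Thus any denominator can be replaced, without decreasing $R$, by a member of
$V$ with no zeros in $\bb D$. Dividing this by its value at $0$ leaves $R$
unchanged and gives a function of the form \eqref{E:q}.
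These functions form a compact set, on which $R$ is continuous.
\end{proof}

\begin{lemma}\label{L:flat}
Let $q$ be the maximizer from Lemma~\ref{L:max}, and let $s=R(q)$.
Then $|Tq|=s|q|$ on $\bb T$.
\end{lemma}

\begin{proof}
Let $u$ be a real trigonometric polynomial, and choose a polynomial $h$ with
$2\re h=u$ on $\bb T$. For $t\ge0$, set
\[
 g_t = e^{-th}\,T(e^{th}q) \qand D_t = s^2|q|^2-|g_t|^2 .
\]
By (b), $g_t$ is a numerator for $q$, so $\|g_t\|\ge\|Tq\|=s\|q\|$.
Since $s$ is the maximum of $R$, we also have
$\|e^{th}g_t\|\le s\|e^{th}q\|$. These two inequalities say that
\[
 \int D_t \;\le\; 0 \;\le\; \int e^{tu}D_t .
\]
Therefore $\int t^{-1}(e^{tu}-1)D_t\ge0$ for $t>0$.
As $t\to0$, the first factor tends uniformly to $u$, and $D_t\to D_0$ in
$L^1$ because $T$ is continuous. Hence $\int uD_0\ge0$.
This holds for $-u$ as well, so every Fourier coefficient of the continuous
function $D_0=s^2|q|^2-|Tq|^2$ is zero.
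\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Assume that every $P_{\alpha,\beta}$ is positive semidefinite.
Take $q$ and $s$ as above; then $s\le A$ by Lemma~\ref{L:num}. Put
\[ f = Tq/q . \]
Since $q$ has no zeros in $\bb D$, this rational function is analytic in
$\bb D$, with $f'(0)=0$ and $f(z_i)=w_i$.
By Lemma~\ref{L:flat}, $|f|=s$ at all but finitely many points of $\bb T$,
so $f$ has no poles on $\bb T$ either.
The maximum principle gives $\|f\|_\infty=s\le A$.
\end{proof}

The construction yields some further information.

\begin{cor}\label{C:extremal}
The function $f=Tq/q$ is the unique interpolant of least norm in
$H^\infty_1$, and it is a constant multiple of a Blaschke product of degree
at most $n+1$.
Moreover, in Theorem~\ref{thm1} it suffices to test the matrices
$P_{\alpha,\beta}$ with $|\beta|\le(2n+1)|\alpha|$.
\end{cor}

\begin{proof}
Lemmas~\ref{L:max} and \ref{L:flat} make no use of positivity, so $f$ is an
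interpolant of norm $s$ for any data.
If $f_1\in H^\infty_1$ is an interpolant with $\|f_1\|_\infty\le s$, then
$f_1q$ is a numerator for $q$ of norm at most $s\|q\|=\|Tq\|$.
Hence $f_1q=Tq$ and $f_1=f$.
Each $k_j$ lies in $V$, so $f$ is a quotient of two members of $V$ and has
degree at most $n+1$; its modulus on $\bb T$ is constant.
Finally, the proof of the theorem used positivity only for the kernel
attached to $q$, and \eqref{E:q} gives
$\beta/\alpha=q'(0)=\sum_j\ol{z_j}-\sum_ka_k$.
\end{proof}

\section{A Separation Argument} \label{S:sep}

Lemmas~\ref{L:max} and \ref{L:flat} may be traded for two textbook facts,
at the cost of losing the formula for $f$.
The resulting argument is a direct instance of the passage from weighted
bounds to uniform bounds used in \cite{Am,TW,PSh}.

First, let $\cl B$ and $\cl S$ be disjoint, non-empty, closed convex subsets
of a Hilbert space, with $\cl B$ bounded and hence weakly compact.
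Then some continuous linear functional $\Lambda$ satisfies
$\sup_{\cl B}\re\Lambda<\inf_{\cl S}\re\Lambda$ \cite[Theorem~3.4]{RuF}.
Second, if $\rho\in L^1(\bb T)$ and $\rho\ge\ep>0$, then there is an outer
function $q\in H^2$ with $|q|^2=\rho$ almost everywhere on $\bb T$
\cite[Theorem~17.16]{RuR}. Its defining formula shows that $|q|^2\ge\ep$
throughout $\bb D$.

\begin{proof}[Second proof of sufficiency in Theorem \ref{thm1}]
In $L^2(\bb T)$, consider the sets
\begin{align*}
 \cl B &= \{ b\in L^2 : |b|\le A \text{ almost everywhere} \}, \\
 \cl S &= \{ f\in H^2 : f'(0)=0,\ f(z_i)=w_i \text{ for } 1\le i\le n \}.
\end{align*}
Both are closed and convex, and $T1\in\cl S$.
A common point solves the problem, because an $H^2$ function is the Poisson
integral of its boundary values.
If there is none, then separation provides $\psi\in L^2$ and $\ep>0$ with
\[
 \re\int f\psi > A\int(|\psi|+\ep) \qforal f\in\cl S .
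\]
Let $q$ be outer with $|q|^2=|\psi|+\ep$.
Then $f=Tq/q$ belongs to $\cl S$, and Lemma~\ref{L:num} gives the
contradiction
\[
 \int|f\psi| \le \int|Tq|\,|q| \le A\|q\|^2 = A\int(|\psi|+\ep) . \qedhere
\]
\end{proof}

\section{Concluding Remarks and Open Problems} \label{S:final}

Delete the derivative condition from the definition of a numerator, and use
$H^2$ in place of $H^2_{\alpha,\beta}$. Sections~\ref{S:num} and
\ref{S:npint} then prove the classical Nevanlinna--Pick Theorem.
So the constraint adds no step to this argument.

Problem~8.5 in the arXiv version of \cite{DPRS} asks first whether a dense
set of kernels is needed to compute the pseudo-hyperbolic metric of
$H^\infty_1$. This metric is determined by two-point problems, so
Corollary~\ref{C:extremal} shows that it is not: the kernels with
$|\beta|\le5|\alpha|$ are enough.
The problem goes on to ask the same question for general interpolation.
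Our bound grows with the number of nodes and does not settle that part.

\begin{prob}
Find the least constant $C_n$ such that the kernels with
$|\beta|\le C_n|\alpha|$ decide every interpolation problem for
$H^\infty_1$ with $n$ nodes. Is the sequence $C_n$ unbounded?
\end{prob}

\end{document}
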